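\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{ThmSolv}{Theorem \ref{thm:solvable}}
\newtheorem*{ThmSimple}{Theorem \ref{thm:simple}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Open Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pre}{\operatorname{Pre}}
\newcommand{\lt}{\operatorname{lt}}

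\title[Universal quasi-orders from solvable and simple groups]{Universal Countable Borel Quasi-Orders from Solvable Groups and Simple Kazhdan Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Williams proved that embeddability of finitely generated groups is a universal countable Borel quasi-order. We show that universality already occurs in two small classes of groups, and that the isomorphism relation can be prescribed at the same time.

Let $Q$ be a countable Borel quasi-order and let $E\subseteq Q$ be a Borel equivalence relation. We construct a Borel family of $2$-generator simple groups $G_x$ with property (T) such that $G_x$ embeds into $G_y$ exactly when $x\mathrel{Q}y$, and $G_x\cong G_y$ exactly when $x\mathrel{E}y$. We do the same with finitely generated bi-orderable center-by-metabelian groups. In particular, isomorphism and bi-embeddability are universal countable Borel equivalence relations on the finitely generated simple groups, on the finitely generated bi-orderable groups, and on the finitely generated solvable groups of derived length $3$.

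The derived length is optimal, and neither family can be made residually finite.
\end{abstract}

\maketitle

\section{Introduction}

By a countable Borel quasi-order we mean a reflexive and transitive Borel relation $Q$ on a standard Borel space in which each point has countably many predecessors. It is universal if every other one is Borel reducible to it. Embeddability on the space $\mathcal G$ of marked finitely generated groups is a countable Borel quasi-order, and the main theorem of Williams \cite{W14} says that it is universal. Thomas and Velickovic \cite{TV99} had shown earlier that isomorphism on $\mathcal G$ is a universal countable Borel equivalence relation.

These theorems leave two questions open. One is how much can be assumed about the groups before the complexity drops. The other is how isomorphism can sit inside embeddability; the groups of \cite{W14} are pairwise non-isomorphic, so they say little about this. The following notion addresses both.

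\begin{definition}\hfill

a) A \emph{countable Borel pair} $(E,Q)$ on a standard Borel space $X$ consists of a countable Borel quasi-order $Q$ on $X$ and a Borel equivalence relation $E\subseteq Q$ on $X$.

b) A class $\mathcal C\subseteq\mathcal G$ is \emph{pair-universal} if for each countable Borel pair $(E,Q)$ on a space $X$ there is a Borel map $x\mapsto G_x$ from $X$ to $\mathcal G$, with values in $\mathcal C$, such that for all $x,y\in X$,
\[
x\mathrel{Q}y\iff G_x\into G_y
\qquad\text{and}\qquad
x\mathrel{E}y\iff G_x\cong G_y.
\]
\end{definition}

Isomorphism and embeddability on $\mathcal G$ themselves form a countable Borel pair, so nothing more general can be realized. Our first result concerns groups $H$ that are center-by-metabelian, meaning that $H/Z(H)$ is metabelian. Such groups are solvable of derived length at most $3$.

\begin{ThmSolv}
The class of $7$-generator bi-orderable center-by-metabelian groups is pair-universal.
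\end{ThmSolv}

By a theorem of Hall \cite{H54} there are only countably many finitely generated metabelian groups, so the derived length cannot be lowered. The second result concerns the opposite extreme. A Kazhdan group is a group with property (T).

\begin{ThmSimple}
The class of $2$-generator infinite simple Kazhdan groups is pair-universal.
\end{ThmSimple}

On each of the two classes, then, embeddability is a universal countable Borel quasi-order, while isomorphism and bi-embeddability are universal countable Borel equivalence relations. For a concrete instance, take $Q$ to be $\leq_T$ and $E$ to be $\equiv_T$. We get a Borel family of simple Kazhdan groups whose isomorphism types are ordered by embeddability exactly as the Turing degrees are.

Earlier work on these classes gave weaker lower bounds. Recall that a countable Borel equivalence relation is weakly universal if every countable Borel equivalence relation admits a countable-to-one Borel homomorphism to it. Isomorphism was shown to be weakly universal for finitely generated solvable groups of derived length $3$ by Williams \cite{W15}, for Kazhdan groups by Thomas and Williams \cite{TW16}, and for finitely generated bi-orderable groups by Calderoni and Clay \cite{CC25}. It was shown to be non-smooth for finitely generated simple groups by Thomas \cite{T13}, and for finitely generated center-by-metabelian groups by Kharlampovich, Miasnikov and Osin \cite{KMO26}. Bi-embeddability of Kazhdan groups and of simple groups is also studied in \cite{TW16}. In their work on measure equivalence of Kazhdan groups, Ioana and Tucker-Drob \cite{IT25} reduce every countable Borel equivalence relation to isomorphism on a special class of marked groups; we therefore claim no novelty for the universality of isomorphism of Kazhdan groups that are not required to be simple. Pair-universality is a relative of the invariant universality of \cite{CMM13}, which Calderoni and Motto Ros \cite{CM18} established for embeddability of countable groups. To our knowledge, pair-universality is new even for the class of all finitely generated groups.

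The solvable groups are central quotients of a variant of a group of Hall \cite{H54}. Central quotients that are permuted by automorphisms are also the basis of \cite{CC25}, and the action of $\SL_2(\Z)$ on $\Z^2$ was used as a source of universality by Gao \cite{G01}. What we add is a monoid of injective endomorphisms that realizes $E$ and $Q$ together. We never classify the embeddings between the solvable groups. Instead, the center of the group attached to $x$ lists the $Q$-predecessors of $x$, and a canonical quotient of the center lists the $E$-class of $x$. The simple groups are projective elementary groups over simple rings built from the solvable ones. They have property (T) by a theorem of Ershov and Jaikin-Zapirain \cite{EJ10}.

In section \ref{sec:monoid} we describe the monoid and its action on a group ring. Section \ref{sec:solvable} contains the proof of Theorem \ref{thm:solvable}. We build the simple rings in section \ref{sec:rings} and use them to prove Theorem \ref{thm:simple} in section \ref{sec:simple}. In section \ref{sec:final} we pass to isomorphism-invariant classes, show that residually finite groups are not pair-universal, and state two problems.

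Throughout, $[g,h]=ghg^{-1}h^{-1}$. A family of groups $G_x$, each marked by $d$ generators, is Borel if and only if for each word in $d$ letters the set of $x$ for which that word is trivial in $G_x$ is Borel.

\section{A monoid acting on a group ring}\label{sec:monoid}

Let $F$ be the free group on $\{\alpha_i,\beta_i\mid i\in\N\}$, and let $M\subseteq F$ be the monoid generated by the $\alpha_i^{\pm1}$ and the $\beta_i$. Its elements are the reduced words in which no $\beta_i^{-1}$ occurs. It is the free product of its group of units $M^\times=\langle\alpha_i\mid i\in\N\rangle$ with the free monoid on the $\beta_i$. The first lemma is a small variation on \cite[Theorem 2.1]{W14}.

\begin{lemma}\label{lem:action}
If $(E,Q)$ is a countable Borel pair on $X$, then there is a Borel right action of $M$ on $X$ such that $x\cdot M=\{y\mid y\mathrel{Q}x\}$ and $x\cdot M^\times=[x]_E$ for all $x$.
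\end{lemma}
\begin{proof}
The Feldman--Moore theorem \cite{FM77} gives Borel bijections $g_i$ of $X$ with $[x]_E=\{g_i(x)\mid i\in\N\}$. The Lusin--Novikov theorem \cite[18.10]{K95} gives Borel maps $f_i\colon X\to X$ with $\{y\mid y\mathrel{Q}x\}=\{f_i(x)\mid i\in\N\}$. Put $x\cdot\alpha_i=g_i(x)$ and $x\cdot\beta_i=f_i(x)$. The orbits are as stated because $E$ and $Q$ are transitive and $E\subseteq Q$.
\end{proof}

Let $w\in\Z^2$ be the first standard basis vector.

\begin{lemma}\label{lem:sanov}
$F$ can be identified with a subgroup of $\SL_2(\Z)$ in such a way that $gw\neq\pm g'w$ whenever $g,g'\in F$ are distinct.
\end{lemma}
\begin{proof}
The matrices $a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a free group. Its elements have even off-diagonal entries and diagonal entries congruent to $1$ modulo $4$, so only the powers of $a$ send $w$ to $\pm w$. Take $F=\langle a^iba^{-i}\mid i\in\Z\rangle$, which is free of infinite rank and meets $\langle a\rangle$ trivially.
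\end{proof}

Each $gw$ is a primitive vector. Hence the vectors $ngw$, for $n\geq1$ and $g\in F$, are pairwise distinct.

Let $A_1=\{\xi^a\mid a\in\Z^2\}$ and $A_2=\{\eta^a\mid a\in\Z^2\}$ be two multiplicative copies of $\Z^2$, and let $A=A_1\times A_2$. Write $\Lambda$, $\Lambda_1$, $\Lambda_2$ for the integral group rings of $A$, $A_1$, $A_2$. Let $\pi\colon\Lambda\to\Lambda_1$ be the ring homomorphism that fixes $A_1$ and sends $A_2$ to $1$. The group $F$ acts on $\Lambda$ by the ring automorphisms $g(\xi^a\eta^b)=\xi^{ga}\eta^{gb}$, and these commute with $\pi$.

For $s\in M$, let $\Pre(s)$ be the set of initial segments of the reduced word $s$ that end in one of the letters $\beta_i$. No $\beta_i$ cancels in a product of elements of $M$, so $\Pre(ms)$ is the disjoint union of $\Pre(m)$ and $m\Pre(s)$. Therefore the nonzero elements
\[
d_s=\prod_{p\in\Pre(s)}(\eta^{pw}-1)\in\Lambda_2
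\]
satisfy $d_{ms}=d_m\,m(d_s)$. For $m,s\in M$, $r\in\Lambda$ and $n\geq1$, define
\[
\sigma_m(r)=d_m\,m(r),\qquad c_{s,n}=d_s\,\xi^{nsw}.
\]
Each $\sigma_m$ is an injective additive map, and
\begin{equation}\label{eq:shift}
\sigma_m(c_{s,n})=c_{ms,n}.
\end{equation}
Let $W$ be the additive subgroup of $\Lambda$ generated by all the $c_{s,n}$. The factors $d_s$ are there to secure part b) of the next lemma.

\begin{lemma}\label{lem:key}\hfill

a) The $c_{s,n}$ form a basis of $W$, and $\Lambda$ is the direct sum of $W$ and a free abelian group.

b) If $m\in M$, $r\in\Lambda$ and $\sigma_m(r)\in W$, then $r\in W$.

c) $\pi(c_{s,n})=\xi^{nsw}$ if $s\in M^\times$, and $\pi(c_{s,n})=0$ otherwise.
\end{lemma}
\begin{proof}
We have $\Lambda=\bigoplus_{a\in\Z^2}\Lambda_2\xi^a$, and distinct pairs $(s,n)$ put $c_{s,n}$ into distinct summands. With respect to an ordering of $A_2$, the leading coefficient of $d_s$ is $\pm1$. So $d_s$ is part of a $\Z$-basis of $\Lambda_2$, and a) follows. For c), note that $\Pre(s)$ is empty exactly when $s\in M^\times$.

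For b), write $\sigma_m(r)=\sum k_{s,n}c_{s,n}$, and fix $(s,n)$ with $k_{s,n}\neq0$. Comparing coefficients of $\xi^{nsw}$ shows that $d_m$ divides $k_{s,n}d_s$ in $\Lambda_2$. Let $p\in\Pre(m)$. The ring $\Lambda_2/(\eta^{pw}-1)$ is the integral group ring of $\Z^2/\Z pw\cong\Z$, so it is a domain of characteristic $0$. By Lemma \ref{lem:sanov}, the element $\eta^{p'w}-1$ is nonzero in this ring for every $p'\neq p$. Since $k_{s,n}d_s$ is zero in it, we conclude that $p\in\Pre(s)$.

Thus $\Pre(m)\subseteq\Pre(s)$. Let $p$ be the longest element of $\Pre(m)$, or $p=1$ if there is none. Then $m\in pM^\times$ and $s\in pM$, so $s\in mM$. By \eqref{eq:shift} we now have $\sigma_m(r)\in\sigma_m(W)$, and $\sigma_m$ is injective.
\end{proof}

\section{Embeddability of center-by-metabelian groups}\label{sec:solvable}

In this section we prove the following.

\begin{theorem}\label{thm:solvable}
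The class of $7$-generator bi-orderable center-by-metabelian groups is pair-universal.
\end{theorem}

Fix a countable Borel pair $(E,Q)$ on $X$ and an action of $M$ as in Lemma \ref{lem:action}. We may take $X$ to be a Borel subset of $2^\N$. Assign distinct primes to the finite binary strings, and let $p_n(x)$ be the prime assigned to $x{\restriction}n$. The point $x$ will be recorded by the additive group
\[
J_x=\langle 1/p_n(x)\mid n\geq1\rangle\leq\Q.
\]

\begin{lemma}\label{lem:labels}\hfill

a) If $J_x$ embeds into the direct sum of $\bigoplus_iJ_{y_i}$ and a free abelian group, then $x=y_i$ for some $i$.

b) If $J_x$ embeds into a group $G$, and $N$ is a normal subgroup with $G/N$ torsion-free, then $J_x$ embeds into $N$ or into $G/N$.
\end{lemma}
\begin{proof}
A nonzero homomorphism $J_x\to\Q$ is multiplication by a nonzero rational. So all but finitely many of the primes $p_n(x)$ occur in denominators of elements of its image. This image is not contained in $\Z$, and it is not contained in $J_y$ when $y\neq x$. Projecting to the summands gives a). Part b) holds because every proper quotient of $J_x$ is a torsion group.
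\end{proof}

For any group $B$, let $T(B)$ be the group of matrices
\[
(u,v,c,b)=\begin{pmatrix}1&u&c\\0&b&v\\0&0&1\end{pmatrix},
\qquad u,v,c\in\Z[B],\quad b\in B.
\]
For $B=\Z$ this is essentially Hall's group. We identify $B$ with the diagonal subgroup, and the additive group $\Z[B]$ with the central subgroup $C=\{(0,0,c,1)\}$. Writing $\ell(u)=(u,0,0,1)$ and $\rho(v)=(0,v,0,1)$, we have
\begin{equation}\label{eq:hall}
b\,\ell(u)\,b^{-1}=\ell(ub^{-1}),\qquad
b\,\rho(v)\,b^{-1}=\rho(bv),\qquad
[\ell(u),\rho(v)]=uv\in C.
\end{equation}
Thus $T(B)$ is generated by $B$, $\ell(1)$ and $\rho(1)$, and $T(B)/C$ is the restricted wreath product $\Z^2\wr B$.

\begin{lemma}\label{lem:base}
Let $B$ be a torsion-free group, and let $V$ be a $\Z[B]$-module containing a copy of $\Z[B]$. Then $V$ is the largest abelian normal subgroup of $V\rtimes B$.
\end{lemma}
\begin{proof}
Suppose an abelian normal subgroup has an element $g$ with image $b\neq1$ in $B$. Then it contains $[g,V]=(b-1)V$, which must commute with $g$. So $(b-1)^2V=0$, although $(b-1)^2\neq0$ in $\Z[B]$.
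\end{proof}

Now let
\[
P=\Lambda_1\rtimes T(A),
\]
where $(u,v,c,a)$ acts on $\Lambda_1$ as multiplication by $\pi(a)$. We write the elements of $P$ as $(z;u,v,c,a)$, and we set $t=(1;0,0,0,1)$. The group $P$ is generated by $t$, $\ell(1)$, $\rho(1)$ and four generators of $A$. The subgroup $C=\Lambda$ is central in $P$, and $P/C=V\rtimes A$, where
\begin{equation}\label{eq:V}
V=\Lambda_1\oplus\Lambda\oplus\Lambda,\qquad a\cdot(z,u,v)=(\pi(a)z,\,a^{-1}u,\,av).
\end{equation}
Extend $\sigma_m$ from $C$ to $P$ by
\[
\sigma_m(z;u,v,c,a)=\big(m(z);\,m(u),\,d_m\,m(v),\,d_m\,m(c),\,m(a)\big).
\]
On $T(A)$ this is the automorphism $m$ applied to each entry, followed by conjugation by $\operatorname{diag}(1,1,d_m^{-1})$ over the field of fractions of $\Lambda$. Hence $\sigma_m$ is an injective endomorphism of $P$. It fixes $t$, it satisfies $\sigma_m^{-1}(C)=C$, and it is an automorphism when $m\in M^\times$.

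For $x\in X$, define
\[
N_x=\Big\{\sum_{s,n}k_{s,n}c_{s,n}\in W\ \Big|\ \sum_n\frac{k_{s,n}}{p_n(x\cdot s)}=0\text{ for every }s\in M\Big\},
\qquad H_x=P/N_x.
\]
We mark $H_x$ with the seven generators above, and we continue to write $t$ for its nontrivial image in $H_x$. For each $g\in P$ the set $\{x\mid g\in N_x\}$ is Borel, so $x\mapsto H_x$ is Borel.

\begin{lemma}\label{lem:structure}
The group $H_x$ is center-by-metabelian and bi-orderable. Its center is $C/N_x$, which is the direct sum of $\bigoplus_{s\in M}J_{x\cdot s}$ and a free abelian group.
\end{lemma}
\begin{proof}
The center of $V\rtimes A$ lies in $V$ by Lemma \ref{lem:base}, and $\xi^w$ fixes no nonzero element of $V$. So $V\rtimes A$ is centerless and $Z(H_x)=C/N_x$. By construction $W/N_x\cong\bigoplus_sJ_{x\cdot s}$, and Lemma \ref{lem:key}a) gives the description of the center.

The group $H_x$ has a normal series with factors $C/N_x$, $V$ and $A$. The first and last are torsion-free abelian, and $H_x$ acts trivially on them. Order each summand of $V$ by the sign of the leading coefficient, with respect to fixed orderings of $A_1$ and $A$, and order $V$ lexicographically. All three factors now have conjugation-invariant orderings, and these combine to a bi-ordering of $H_x$.
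\end{proof}

\begin{lemma}\label{lem:forward}
If $x\mathrel{Q}y$, then there is an embedding $H_x\into H_y$ sending $t$ to $t$. If $x\mathrel{E}y$, then there is an isomorphism $H_x\to H_y$ sending $t$ to $t$.
\end{lemma}
\begin{proof}
Write $x=y\cdot m$, with $m\in M^\times$ if $x\mathrel{E}y$. It is enough to show that $\sigma_m^{-1}(N_y)=N_x$. If $\sigma_m(g)\in N_y$, then $g\in C$, and so $g\in W$ by Lemma \ref{lem:key}b). For $g=\sum k_{s,n}c_{s,n}$ we have $\sigma_m(g)=\sum k_{s,n}c_{ms,n}$. The map $s\mapsto ms$ is injective and $y\cdot ms=x\cdot s$. So the equations expressing $\sigma_m(g)\in N_y$ are those expressing $g\in N_x$.
\end{proof}

We turn to the two converses.

\begin{lemma}\label{lem:Q}
$J_x$ embeds into $H_y$ if and only if $x\mathrel{Q}y$.
\end{lemma}
\begin{proof}
The groups $A$ and $V$ are free abelian. By Lemma \ref{lem:labels}, then, $J_x$ embeds into $H_y$ if and only if it embeds into $C/N_y$. By Lemmas \ref{lem:structure} and \ref{lem:labels}a), this happens if and only if $x\in y\cdot M$.
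\end{proof}

\begin{lemma}\label{lem:E}
If $H_x\cong H_y$, then $x\mathrel{E}y$.
\end{lemma}
\begin{proof}
We first recover $\Lambda_1/\pi(N_x)$ from the abstract group $H=H_x$. By Lemma \ref{lem:base}, $V$ is the largest abelian normal subgroup of $H/Z(H)$. So $H$ determines $V$, the quotient $A$, and the action of $A$ on $V$. By \eqref{eq:V}, $A_2$ is the set of elements of $A$ that fix a nonzero element of $V$. Hence $H$ determines the subgroup
\[
V_2=\sum_{a\in A_2}(a-1)V=0\oplus I\oplus I,\qquad\text{where }I=\ker\pi.
\]
Taking commutators of lifts defines a map $V\times V\to Z(H)$. By \eqref{eq:hall}, it sends $((z,u,v),(z',u',v'))$ to $uv'-u'v+N_x$. The image of $V_2\times V$ generates $(I+N_x)/N_x$, and the quotient of $Z(H)$ by this subgroup is $\Lambda/(I+N_x)\cong\Lambda_1/\pi(N_x)$.

By Lemma \ref{lem:key}c), $\Lambda_1/\pi(N_x)$ is the direct sum of $\bigoplus_{s\in M^\times}J_{x\cdot s}$ and a free abelian group. In particular it contains $J_x$. If $H_x\cong H_y$, then $J_x$ embeds into $\Lambda_1/\pi(N_y)$, and Lemma \ref{lem:labels}a) gives $x\in y\cdot M^\times=[y]_E$.
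\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solvable}]
The groups $H_x$ lie in the required class by Lemma \ref{lem:structure}. Lemma \ref{lem:forward} gives the two forward implications. If $H_x\into H_y$, then $J_x\into H_y$, so $x\mathrel{Q}y$ by Lemma \ref{lem:Q}. The last implication is Lemma \ref{lem:E}.
\end{proof}

\section{Simple rings from ordered groups}\label{sec:rings}

Call $(B,t)$ a \emph{pointed group} if $B$ is a $7$-generator bi-orderable solvable group and $1\neq t\in B$. The pairs $(H_x,t)$ are examples. We will attach to each pointed group a finitely generated simple ring, whose division ring of fractions still determines $B$.

Let $K$ be the algebraic closure of the field with two elements. Every element of $K^\times$ has finite odd order, and these orders are unbounded. Fix a sequence $(\omega_k)_{k\in\Z}$ in $K^\times$ in which every finite sequence from $K^\times$ occurs as a block of consecutive terms. Given $(B,t)$, define a surjective homomorphism $\chi$ from the additive group $\Z[B]$ to $K^\times$ by
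\[
\chi(t^k)=\omega_k,\qquad\chi(b)=1\text{ for }b\in B\setminus\langle t\rangle.
\]
View $\ker\chi$ as a subgroup of $C\leq T(B)$, and put
\[
\tG=T(B)/\ker\chi,\qquad\Gamma=\tG/K^\times=\Z^2\wr B.
\]
Here we have identified $C/\ker\chi$ with $K^\times$. Let $\tG_0$ be the preimage in $\tG$ of the base group $\Z[B]^2$ of $\Gamma$. The group $\Gamma$ is solvable. It is also bi-orderable, as one sees by ordering the base group by leading coefficients. Fix a bi-ordering of $\Gamma$.

\begin{lemma}\label{lem:nondeg}
An element of $\tG_0\setminus K^\times$ is not central in $\tG_0$. Consequently the center of $\tG$ is $K^\times$, and each nontrivial normal subgroup of $\tG$ meets $K^\times$ nontrivially.
\end{lemma}
\begin{proof}
We claim that for $0\neq u\in\Z[B]$ there is $b\in B$ with $\chi(ub)\neq1$. After multiplying $u$ on the right by an element of $B$, we may assume that $u=\sum n_kt^k+u'$, where $n_0\neq0$ and $u'$ is supported off $\langle t\rangle$. Then $\chi(ut^j)=\prod_k\omega_{k+j}^{n_k}$. Choose $j$ so that $\omega_j^{n_0}\neq1$ and $\omega_{k+j}=1$ for all other $k$ with $n_k\neq0$. This proves the claim. Symmetrically, there is $b\in B$ with $\chi(bu)\neq1$.

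If $\gamma\in\tG_0$ has image $(u,v)\neq0$ in the base group, then $[\gamma,\rho(b)]=\chi(ub)$ and $[\ell(b),\gamma]=\chi(bv)$. For some $b$, one of these is a nontrivial element of $K^\times$. If instead $\gamma\in\tG$ has image $b\neq1$ in $B$, then $[\gamma,\rho(1)]$ lies in $\tG_0$ and has image $(0,b-1)\neq0$. All the assertions follow.
\end{proof}

Let $R=R(B,t)$ be the quotient of the group algebra $K[\tG]$ in which each $\lambda\in K^\times\leq\tG$ is identified with the scalar $\lambda$. This is a twisted group algebra of $\Gamma$, and any transversal of $K^\times$ in $\tG$ is a $K$-basis. So each nonzero $r\in R$ is uniquely a sum of elements of $\tG$ with distinct images in $\Gamma$. We call these the \emph{terms} of $r$. The term with the largest image is the leading term $\lt(r)$, and its image is $\deg(r)\in\Gamma$.

As $\tG$ has nine generators and contains $K^\times$, the ring $R$ is generated by $19$ elements: the unit $1$, these nine generators, and their inverses.

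\begin{lemma}\label{lem:ore}
$R$ is a left and right Ore domain. If $D$ is its division ring of fractions, then $\lt$ and $\deg$ extend to homomorphisms $D^\times\to\tG$ and $D^\times\to\Gamma$. If finitely many elements of $D^\times$ have distinct degrees, then their sum is nonzero and its degree is the largest of these degrees.
\end{lemma}
\begin{proof}
Since $\Gamma$ is bi-ordered, $R$ is a domain and $\lt(rr')=\lt(r)\lt(r')$. For the Ore condition we use Tamari's counting argument. Let $a,b\in R$ be nonzero, and let $S\subseteq\Gamma$ be the union of their supports. As $\Gamma$ is amenable, there is a finite $Y\subseteq\Gamma$ with $|SY|<2|Y|$. The $K$-linear map $(r,r')\mapsto ar-br'$, defined on pairs of elements supported in $Y$, then has nonzero kernel. So $aR\cap bR\neq0$, and $Ra\cap Rb\neq0$ by symmetry.

Now $D^\times$ is the group of fractions of the monoid $R\setminus\{0\}$, so $\lt$ and $\deg$ extend to it. The last statement is clear for elements of $R$, and it follows for $D$ by taking a common denominator.
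\end{proof}

\begin{lemma}\label{lem:simplering}
$R$ is a simple ring with center $K$.
\end{lemma}
\begin{proof}
Let $R_0$ be the $K$-span of $\tG_0$. We first show that $R_0$ is simple. In a nonzero ideal of $R_0$, choose $r\neq0$ with as few terms as possible. We may assume that $1$ is one of its terms. Conjugation by $\gamma\in\tG_0$ multiplies each term by a scalar and fixes $1$. So $\gamma r\gamma^{-1}-r$ has fewer terms than $r$ and must vanish. Thus all terms of $r$ are central in $\tG_0$, and $r=1$ by Lemma \ref{lem:nondeg}.

We have $R=\bigoplus_{b\in B}R_0b$, and $B$ normalizes $R_0$. Let $I$ be a nonzero ideal of $R$. Choose $S\subseteq B$ of least size such that $I$ has a nonzero element $\sum_{b\in S}r_bb$ with $r_b\in R_0$; we may assume that $1\in S$. The coefficients $r_1$ of the elements of $I$ of this form make up a nonzero ideal of $R_0$. So there is such an element $r$ with $r_1=1$. By minimality $\rho(1)r-r\rho(1)=0$, that is, $\rho(1)r_b=r_b\rho(b)$ for all $b\in S$. The base group is abelian, so if $r_b\neq0$, then comparing degrees gives $b=1$. Hence $r=1$ and $I=R$.

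Finally, the leading term of a nonzero central element is central in $\tG$, so it lies in $K^\times$. If subtracting it left a nonzero element, that element would be central of smaller degree, which is impossible by the same remark.
\end{proof}

In the next lemma, primes denote the objects attached to a second pointed group $(B',t')$.

\begin{lemma}\label{lem:recover}
Let $\varphi\colon R\to D'$ be an injective unital ring homomorphism or antihomomorphism. Then $\varphi(K)=K$, and $\Gamma$ embeds into $\Gamma'$. If $\varphi(R)$ generates $D'$ as a division ring, then $\Gamma\cong\Gamma'$.
\end{lemma}
\begin{proof}
The field $K$ is algebraically closed and central in $D'$, so it contains every element of $D'$ that is algebraic over the prime field. Hence $\varphi(K)\subseteq K$, and every field endomorphism of $K$ is onto.

For $\gamma\in\tG$, let $\psi(\gamma)=\lt(\varphi(\gamma))$ if $\varphi$ is a homomorphism, and let $\psi(\gamma)=\lt(\varphi(\gamma))^{-1}$ otherwise. Then $\psi\colon\tG\to\tG'$ is a homomorphism that maps $K^\times$ bijectively onto $K^\times$. By Lemma \ref{lem:nondeg} it is injective, and so it induces an embedding $\bar\psi\colon\Gamma\to\Gamma'$.

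If $\gamma_1,\dots,\gamma_k$ are the terms of some $r\neq0$, then the elements $\varphi(\gamma_i)$ have distinct degrees, all in $\bar\psi(\Gamma)$. By Lemma \ref{lem:ore}, $\deg\varphi(r)\in\bar\psi(\Gamma)$. Since $\varphi(R)$ is an Ore domain, the division ring it generates consists of the fractions $\varphi(a)\varphi(b)^{-1}$. So every nonzero element of this division ring has degree in $\bar\psi(\Gamma)$. If the division ring is $D'$, then $\bar\psi$ is onto.
\end{proof}

\section{Embeddability of simple Kazhdan groups}\label{sec:simple}

We can now prove our second theorem.

\begin{theorem}\label{thm:simple}
The class of $2$-generator infinite simple Kazhdan groups is pair-universal.
\end{theorem}

Let $E_{ij}$ denote the matrix units, and put $e_{ij}(r)=1+rE_{ij}$ for $i\neq j$. The group $\EL_n(R)\leq\GL_n(R)$ is generated by the matrices $e_{ij}(r)$. For distinct $i,j,k$ we have
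\begin{equation}\label{eq:steinberg}
e_{ij}(r)e_{ij}(s)=e_{ij}(r+s),\qquad[e_{ij}(r),e_{jk}(s)]=e_{ik}(rs).
\end{equation}
Our rings have characteristic $2$, so $e_{ij}(1)e_{ji}(1)e_{ij}(1)$ is the matrix of a transposition. Thus $\EL_n(R)$ contains all permutation matrices. We need the following result.

\begin{theorem}[Ershov--Jaikin-Zapirain \cite{EJ10}]\label{thm:EJ}
If $R$ is a finitely generated associative ring with $1$ and $n\geq3$, then $\EL_n(R)$ has property (T).
\end{theorem}

Fix $n=77$; this value matters only in Lemma \ref{lem:twogen}. For a pointed group $(B,t)$ with ring $R$, define
\[
G(B,t)=\text{the image of }\EL_n(R)\text{ in }\GL_n(R)/K^\times.
\]
This group is infinite, and it is Kazhdan by Theorem \ref{thm:EJ}. The proof that it is simple is the classical reduction to transvections.

\begin{lemma}\label{lem:simplegroup}
$G(B,t)$ is simple.
\end{lemma}
\begin{proof}
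Let $N$ be a normal subgroup of $\EL_n(R)$ containing an element $g\notin K^\times$. We must show that $N=\EL_n(R)$. Write $\varepsilon_i$ for the standard basis columns. If $f$ is a row with $f\varepsilon_i=0$, then $1+\varepsilon_if$ is a product of elementary matrices.

First we find $i$ and a nontrivial element of $N$ that fixes $\varepsilon_i$. A matrix commuting with all elementary matrices is a central scalar. So by Lemma \ref{lem:simplering}, some $h=[g,e_{ij}(r)]\in N$ is nontrivial. We are done if $h\varepsilon_i=\varepsilon_i$, so suppose not. Applying the Ore condition to two entries of $g\varepsilon_i$ other than the $i$th, we get a row $f\neq0$ with $f\varepsilon_i=0$ and $fg\varepsilon_i=0$. Then $f$ is fixed by both $ge_{ij}(r)g^{-1}$ and $e_{ij}(r)$, so $fh=f$. Therefore
\[
[h,1+\varepsilon_if]=1+(h\varepsilon_i-\varepsilon_i)f.
\]
This element lies in $N$ and fixes $\varepsilon_i$, and it is nontrivial because $R$ is a domain.

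So let $1\neq h\in N$ fix $\varepsilon_i$. For each row $f$ with $f\varepsilon_i=0$,
\[
[h^{-1},1+\varepsilon_if]=1+\varepsilon_i(fh-f)\in N.
\]
If $fh=f$ for all such $f$, then $h$ differs from $1$ only in the off-diagonal entries of row $i$. In either case $N$ contains an element $1+\varepsilon_if$ with $f\neq0$ and $f\varepsilon_i=0$. Choose $j$ such that the entry $f_j$ is nonzero, and choose $k\notin\{i,j\}$. Then $[1+\varepsilon_if,e_{jk}(1)]=e_{ik}(f_j)\in N$.

Conjugating by permutation matrices shows that $\{r\mid e_{ij}(r)\in N\}$ does not depend on $(i,j)$. By \eqref{eq:steinberg} this set is an ideal, and we have seen that it is nonzero. By Lemma \ref{lem:simplering} it is all of $R$.
\end{proof}

\begin{lemma}\label{lem:twogen}
$G(B,t)$ is generated by two elements.
\end{lemma}
\begin{proof}
Let $k=19$, so that $n=4k+1$, and let $r_1=1,r_2,\dots,r_k$ be the ring generators of $R$ listed in section \ref{sec:rings}. Put
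\[
h=\prod_{l=1}^ke_{l,k+l}(r_l).
\]
This is an involution, and it commutes with the matrix $\tau$ of the $3$-cycle $(n-2\ \ n-1\ \ n)$. Let $\Delta$ be generated by $h\tau$ and the matrix of the cycle $(1\ 2\ \cdots\ n)$. Then $\Delta$ contains $h$ and $\tau$, and hence it contains $\Alt(n)$.

Given $l\leq k$, choose an even permutation that sends $1$ to $k+l$ and sends $2,\dots,2k$ to indices greater than $2k$. Let $j$ be the image of $k+1$, and let $h'$ be the corresponding conjugate of $h$. Among the factors of $h$ and $h'$, only $e_{l,k+l}(r_l)$ and $e_{k+l,j}(1)$ share an index. So $[h,h']=e_{lj}(r_l)$. Conjugating by $\Alt(n)$, we get $e_{ij}(r_l)\in\Delta$ for all $i\neq j$ and all $l$. By \eqref{eq:steinberg}, $\Delta=\EL_n(R)$.
\end{proof}

To control embeddings we use a rigidity statement in the tradition of Borel and Tits \cite{BT73}. In characteristic $2$ it has a short direct proof.

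\begin{lemma}\label{lem:rigid}
Let $R$ be a unital ring of characteristic $2$, and let $D$ be a division ring with $K$ in its center. Let $\theta\colon\EL_n(R)\to\GL_n(D)/K^\times$ be a homomorphism with $\theta(e_{ij}(r))\neq1$ whenever $r\neq0$. Then there are $q\in\GL_n(D)$ and an injective unital map $\varphi\colon R\to D$ such that one of the following holds.

a) $\varphi$ is a ring homomorphism, and $\theta(e_{ij}(r))=q\,e_{ij}(\varphi(r))\,q^{-1}K^\times$ for all $i,j,r$.

b) $\varphi$ is a ring antihomomorphism, and $\theta(e_{ij}(r))=q\,e_{ji}(\varphi(r))\,q^{-1}K^\times$ for all $i,j,r$.
\end{lemma}
\begin{proof}
We begin by lifting $\theta$. Let $U$ be the upper unitriangular subgroup of $\EL_n(R)$, or a conjugate of it by a permutation matrix. Then $U$ is a nilpotent $2$-group. The preimage of $\theta(U)$ in $\GL_n(D)$ is a nilpotent torsion group, so it is the direct product of $K^\times$ and a $2$-group $\widehat U$. Thus for $u\in U$, the element $\theta(u)$ has a unique lift of $2$-power order, and these lifts form a homomorphism $U\to\widehat U$. Write $1+\nu_{ij}(r)$ for the lift of $\theta(e_{ij}(r))$. The lifts satisfy \eqref{eq:steinberg}, since each of those relations takes place within a single $U$. By uniqueness, each permutation $\tau$ of the indices is induced by a matrix that conjugates every $\nu_{ij}(r)$ to $\nu_{\tau(i)\tau(j)}(r)$.

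Next, $\widehat U$ is unitriangular in a suitable basis of $D^n$. By induction on the dimension, it suffices to show that a nilpotent $2$-group of linear maps of a nonzero finite-dimensional $D$-space fixes a nonzero vector. If the group is nontrivial, it has a central involution $z$. As $(z-1)^2=0$, the kernel of $z-1$ is a nonzero proper invariant subspace, and we apply induction to it.

The element $1+\nu_{1n}(r)$ is the iterated commutator of the $n-1$ elements $1+\nu_{12}(r),1+\nu_{23}(1),\dots,1+\nu_{n-1,n}(1)$. So in such a basis for the upper unitriangular $U$, we have $\nu_{1n}(r)\in DE_{1n}$ for all $r$. Applying permutations, we find for each $i\neq j$ a nonzero column $v_{ij}$ and a nonzero row $f_{ij}$ such that
\[
\nu_{ij}(R)\subseteq v_{ij}Df_{ij},\qquad f_{ij}v_{ij}=0.
\]
In particular $\nu_{ij}(r)\nu_{ij}(s)=0$, and so $\nu_{ij}$ is additive.

Let $i,j,k$ be distinct. The product $\nu_{ij}(1)\nu_{jk}(1)$ is nilpotent, because its factors are strictly upper triangular in a common basis. Hence $f_{ij}v_{jk}=0$ or $f_{jk}v_{ij}=0$. So for $\nu=\nu_{ij}(r)$ and $\nu'=\nu_{jk}(s)$, one of $\nu\nu'$ and $\nu'\nu$ is zero. Also $\nu^2=\nu'^2=0$, and expanding the commutator $((1+\nu)(1+\nu'))^2$ gives
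\[
\nu_{ik}(rs)=\nu_{ij}(r)\nu_{jk}(s)+\nu_{jk}(s)\nu_{ij}(r).
\]
One of the two products vanishes for all $r$ and $s$. Applying permutations, we see that it is the same one for all triples $(i,j,k)$.

Suppose first that $\nu_{ik}(rs)=\nu_{ij}(r)\nu_{jk}(s)$ always holds. Taking $r=s=1$ shows that $v_{ij}D$ depends only on $i$ and that $Df_{ij}$ depends only on $j$. So we can write $\nu_{ij}(r)=v_i\varphi_{ij}(r)f_j$, where $f_jv_i=0$ for $i\neq j$ and $f_jv_j\neq0$. Normalize so that $f_jv_j=1$. Then
\begin{equation}\label{eq:phi}
\varphi_{ik}(rs)=\varphi_{ij}(r)\varphi_{jk}(s)\qquad\text{for distinct }i,j,k.
\end{equation}
Replacing $v_j,f_j$ by $v_j\delta_j,\delta_j^{-1}f_j$ for suitable $\delta_j\in D^\times$, we arrange that $\varphi_{1j}(1)=1$ for $j>1$. Now \eqref{eq:phi} gives $\varphi_{jk}(1)=1$ for distinct $j,k>1$, and then $\varphi_{j1}(1)=1$. Putting $r=1$ or $s=1$ in \eqref{eq:phi} shows that all the $\varphi_{ij}$ equal one map $\varphi$, which is an injective unital ring homomorphism. So a) holds, with $q$ the matrix whose columns are the $v_i$.

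Otherwise $\nu_{ik}(rs)=\nu_{jk}(s)\nu_{ij}(r)$ always holds. Then the maps $\nu^*_{ij}=\nu_{ji}$ satisfy the identity of the previous case over the opposite ring of $R$, and the same argument gives b).
\end{proof}

\begin{lemma}\label{lem:functor}
Let $(B,t)$ and $(B',t')$ be pointed groups.

a) An embedding $B\into B'$ sending $t$ to $t'$ induces an embedding $G(B,t)\into G(B',t')$, and an isomorphism sending $t$ to $t'$ induces an isomorphism.

b) If $G(B,t)\into G(B',t')$, then $\Z^2\wr B\into\Z^2\wr B'$.

c) If $G(B,t)\cong G(B',t')$, then $B\cong B'$.
\end{lemma}
\begin{proof}
In a), the induced map $\Z[B]\to\Z[B']$ pulls $\chi'$ back to $\chi$. So it induces an embedding $\tG\into\tG'$ that is the identity on $K^\times$, and hence an embedding of $K$-algebras $R\into R'$. Applying this to matrix entries embeds $G(B,t)$ into $G(B',t')$. All these maps are onto if $B\to B'$ is.

An embedding $G(B,t)\into G(B',t')$ gives a homomorphism $\theta\colon\EL_n(R)\to\GL_n(D')/K^\times$ to which Lemma \ref{lem:rigid} applies. Let $q$ and $\varphi$ be as in that lemma. Then b) follows from Lemma \ref{lem:recover}.

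Suppose the embedding is onto, and let $D_0\subseteq D'$ be the division ring generated by $\varphi(R)$. It contains $K$, so $q^{-1}\EL_n(R')q\subseteq\Mat_n(D_0)$. Since $\EL_n(R')$ generates the ring $\Mat_n(R')$, we get $q^{-1}\Mat_n(R')q\subseteq\Mat_n(D_0)$. If $0\neq b\in R'$, regarded as a scalar matrix, then $q^{-1}bq$ is not a zero divisor in $\Mat_n(D_0)$, so it is invertible there. The ring $\Mat_n(D')$ is generated by $\Mat_n(R')$ and the matrices $b^{-1}$. Hence
\[
\Mat_n(D')=q^{-1}\Mat_n(D')q\subseteq\Mat_n(D_0),
\]
and $D_0=D'$. Lemma \ref{lem:recover} now gives $\Z^2\wr B\cong\Z^2\wr B'$. By Lemma \ref{lem:base} this isomorphism matches the base groups, so $B\cong B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Given $(E,Q)$, let $H_x$ be the groups of section \ref{sec:solvable}. Put $G_x=G(H_x,t)$, marked with the two generators from Lemma \ref{lem:twogen}. This is an infinite simple Kazhdan group.

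The map $x\mapsto G_x$ is Borel. Indeed, a word in the two generators expands to a matrix whose entries are sums of words in the nine generators of $\tG$, and this expansion does not depend on $x$. Each of these words has a formal value $(u,v,c,b)$, whose entries are integer combinations of words in the generators of $H_x$. Whether the matrix lies in $K^\times$ is decided by which of these finitely many words are equal in $H_x$, and by which powers of $t$, if any, they are equal to. These are Borel conditions on $x$.

By Lemmas \ref{lem:forward} and \ref{lem:functor}a), $x\mathrel{Q}y$ implies $G_x\into G_y$, and $x\mathrel{E}y$ implies $G_x\cong G_y$. Conversely, suppose that $G_x\into G_y$. By Lemma \ref{lem:functor}b),
\[
J_x\into H_x\into\Z^2\wr H_x\into\Z^2\wr H_y.
\]
The base group of $\Z^2\wr H_y$ is free abelian and $H_y$ is torsion-free. So $J_x\into H_y$ by Lemma \ref{lem:labels}, and $x\mathrel{Q}y$ by Lemma \ref{lem:Q}. Finally, if $G_x\cong G_y$, then $H_x\cong H_y$ by Lemma \ref{lem:functor}c), and $x\mathrel{E}y$ by Lemma \ref{lem:E}.
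\end{proof}

\section{Invariant classes and residually finite groups}\label{sec:final}

Pair-universality automatically yields the analogue of invariant universality for countable Borel quasi-orders.

\begin{cor}
Let $\mathcal C$ be the class in Theorem \ref{thm:solvable} or the class in Theorem \ref{thm:simple}, and let $(E,Q)$ be a countable Borel pair on $X$. There is an isomorphism-invariant Borel set $\mathcal B\subseteq\mathcal C$ together with Borel maps $X\to\mathcal B$ and $\mathcal B\to X$ that induce mutually inverse isomorphisms between the quasi-orders $(X/E,Q)$ and $(\mathcal B/{\cong},\into)$.
\end{cor}
\begin{proof}
Let $x\mapsto G_x$ witness pair-universality. The set $\{(G,x)\mid G\cong G_x\}$ is Borel, and its section over each $G$ is empty or an $E$-class. By the Lusin--Novikov theorem, its projection $\mathcal B$ to $\mathcal G$ is Borel and it has a Borel uniformization $\mathcal B\to X$.
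\end{proof}

We have already noted that the derived length in Theorem \ref{thm:solvable} is optimal. Residual finiteness gives a second limit. A Borel action of a countable group on a standard Borel space is \emph{modular} if there is a sequence of countable Borel partitions that together separate points, such that the group permutes the pieces of each partition. Hjorth \cite{Hj05} proved the following; see also \cite{I18} for this formulation. If $Y\subseteq2^{\F_2}$ is a shift-invariant Borel set of full product measure, then there is no countable-to-one Borel homomorphism from the shift equivalence relation on $Y$ to the orbit equivalence relation of a modular action.

\begin{theorem}
Isomorphism of finitely generated residually finite groups is not weakly universal. In particular, these groups do not form a pair-universal class.
\end{theorem}
\begin{proof}
Suppose that $x\mapsto G_x$ is a countable-to-one Borel homomorphism from the shift equivalence relation on $2^{\F_2}$ to isomorphism, with every $G_x$ residually finite. By ergodicity, the minimal number of generators of $G_x$ has a constant value $d$ on an invariant conull Borel set $Y$. For $x\in Y$, choose a generating $d$-tuple of $G_x$ in a Borel way and append $d$ copies of the identity. This presents $G_x$ as $\F_{2d}/L_x$. The map $x\mapsto L_x$ is countable-to-one, since isomorphism classes in $\mathcal G$ are countable.

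For any two generating $d$-tuples $\bar g,\bar h$ of one group, Nielsen moves take $(\bar g,\bar1)$ to $(\bar g,\bar h)$, then to $(\bar1,\bar h)$, and then to $(\bar h,\bar1)$. So $x\mapsto L_x$ is a homomorphism to the orbit equivalence relation of $\Aut(\F_{2d})$, acting on the Borel set of normal subgroups with residually finite quotient.

Let $U_k$ be the intersection of the subgroups of $\F_{2d}$ of index at most $k$. The maps $L\mapsto LU_k$ are Borel and equivariant, and each has finite range. They separate points, because $L=\bigcap_kLU_k$ when $\F_{2d}/L$ is residually finite. Hence this action is modular, contrary to Hjorth's theorem.
\end{proof}

Two natural strengthenings are not reached by our methods. Theorem \ref{thm:simple} uses the least possible number of generators, but Theorem \ref{thm:solvable} uses seven, since the proof of Lemma \ref{lem:key} needs two independent copies of $\Z^2$.

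\begin{problem}
Is the class of $2$-generator center-by-metabelian groups pair-universal?
\end{problem}

Also, the groups $H_x$ are amenable and the groups $G_x$ are simple, but we have no construction with both properties.

\begin{problem}
Is the class of finitely generated simple amenable groups pair-universal?
\end{problem}

\end{document}
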